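\documentclass[10pt,reqno]{amsproc}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{enumerate}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\norm}[2]{\left\| {#1}\right\|_{#2}}
\newcommand{\cl}[1]{\operatorname{cl}({#1})}
\newcommand{\I}{\mathcal I}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\tr}{\mathcal L}
\newcommand{\Hinf}[1]{H^\infty({#1})}

\begin{document}


\title[Lagrange approximation of transfer operators by division]
{Convergence of Lagrange approximants of transfer operators by a division
argument}
\author{Claude}
\date{Autonomous unpublished manuscript}

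\begin{abstract}
We give a short proof of the theorem of Bandtlow and Slipantschuk that
Lagrange approximants of transfer operators with holomorphic data converge
exponentially in operator norm. We divide the interpolation error by
$z^n+z^{-n}$ and observe that the Laurent coefficients of the quotient can
be read off without knowing the interpolant. This single step treats
elliptic and annular domains together, and yields both the original rate
and the original explicit interpolation bound. We also show by examples
that the rate is optimal, and that for circle maps the hypothesis must be
taken in the form in which the original proof uses it.
\end{abstract}

\maketitle

\section{Introduction}

Many quantities attached to an expanding dynamical system, among them
invariant densities, mixing rates and dimensions of limit sets, can be
recovered from the spectral data of a transfer operator. In order to
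compute them one usually replaces the operator by one of finite rank.
Ulam's method does so using piecewise constant functions (see \cite{Li}).
For analytic systems, polynomials and trigonometric polynomials give much
faster convergence, as Wormell \cite{Wormell} showed for invariant
densities.

Bandtlow and Slipantschuk \cite{BS} considered a transfer operator $\tr$
whose branches map an ellipse $E_R$ into a smaller confocal ellipse $E_r$,
together with the operator $P_n$ of interpolation at $n$ Chebyshev nodes.
Their main result \cite[Theorem~3.3]{BS} states that $\tr$ is compact on
the spaces $\Hinf{E_r}$ and $\Hinf{E_R}$ of bounded holomorphic functions,
and that it is approximated in operator norm, with error $O((r/R)^n)$, by
$P_n\tr$ on the first space and by $\tr P_n$ on the second. A companion
result \cite[Theorem~3.7]{BS} deals with circle maps. The scheme has since
been used in a number of rigorous computations (see, for example,
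\cite{PS,VW,KWW}).

The substance of the theorem lies in the interpolation estimate
\begin{equation}\label{eq:intro}
\sup_{E_r}|f-P_nf|\leq C\left(\frac rR\right)^n\sup_{E_R}|f|,
\end{equation}
for which we know of two kinds of proof. The first uses Hermite's contour
integral for the error, as in the classical treatments
\cite{Davis,Elliott}. In \cite{BS} this integral is derived from Lagrange's
formula on an annulus and estimated using nontangential boundary values.
The bound is then carried to the ellipse by an isomorphism of Hardy spaces,
and a second contour computation shows that this isomorphism intertwines
the two interpolation operators. The other kind of proof expands $f$ in
Chebyshev polynomials, bounds the coefficients, finds the interpolant of
each Chebyshev polynomial from the aliasing identities, and sums the
errors. This is the textbook argument on the interval
\cite[Chapters~4 and~8]{Trefethen}, and Vytnova and Wormell
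\cite[Proposition~3.2]{VW} use it to obtain a version of \eqref{eq:intro}
in any dimension. Both kinds of proof depend on a formula for the
interpolant.

In this article, we shall see that no such formula is needed. Viewed on an
annulus, the error has two properties which are immediate from the
definition of interpolation: it is divisible by $z^n+z^{-n}$, and its
Laurent coefficients of high order are those of the function being
interpolated. The quotient turns out to be determined by these high-order
coefficients alone, and summing a geometric series finishes the proof.
Thus Lagrange's formula, Hermite's integral, boundary values, Chebyshev
expansions and the aliasing identities all drop out, and what remains is
Cauchy's inequality for Laurent coefficients. The same lemma serves for
ellipses and for annuli, with no need to relate the two interpolation
operators, and it gives exactly the explicit error bound of \cite{BS}.

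Several of the ingredients are borrowed. Estimating a quotient by iterating
against the dominant term of the divisor is the device behind a standard
proof of the Weierstrass division theorem (see \cite{GR}). The alternating
sums which it produces here are of the kind familiar from aliasing, and
could also be found by expanding Hermite's kernel. The passage from
\eqref{eq:intro} to transfer operators is the factorisation argument of
\cite{BS} and \cite{BJ}, which rests on the observation, going back to
Ruelle \cite{Ruelle}, that $\tr$ enlarges domains of holomorphy. For circle
maps we verify this property through Fourier coefficients, as is done in
\cite{SBJ,BS}. Our contribution is the proof of the interpolation estimate
by division, which we have not met in the literature.

The article is laid out as follows. In Section~\ref{sec:interp} we prove
the division lemma (Lemma~\ref{lem:div}) and read off the interpolation
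estimates on annuli and ellipses. In Section~\ref{sec:transfer} we deduce
the main theorem (Theorem~\ref{thm:ellipse}) and its counterpart for circle
maps (Theorem~\ref{thm:circle}). Section~\ref{sec:examples}, on which the
proofs do not depend, contains two examples. The first shows that the rate
cannot be improved, and the second that the hypothesis on circle maps
printed in \cite{BS} has to be replaced by the one used in the proof given
there.

\section{Lagrange interpolation and division}\label{sec:interp}

\begin{notation}
Throughout, $1<r<R$ are fixed and $n\geq1$. For an open set $U\subset\C$ we
write $\Hinf U$ for the Banach space of bounded holomorphic functions on
$U$, with norm $\norm fU=\sup_U|f|$. We denote the unit circle by $\T$ and,
for $\rho>1$, put $A_\rho=\{z\in\C:\rho^{-1}<|z|<\rho\}$. The $k$-th
Fourier coefficient of a function $f$ on $\T$ is denoted by $a_k(f)$. For
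$f\in\Hinf{A_\rho}$ this is the $k$-th Laurent coefficient, and Cauchy's
inequality on circles approaching $\partial A_\rho$ gives
\begin{equation}\label{eq:cauchy}
|a_k(f)|\leq\rho^{-|k|}\norm f{A_\rho}\qquad(k\in\Z).
\end{equation}
Finally, we set
\[
c_{r,R}=1+\sum_{j=1}^\infty\frac{r^j+r^{-j}}{R^j},
\qquad
\varepsilon_n=c_{r,R}\,\frac{r^n+r^{-n}}{R^n-R^{-n}},
\]
so that $\varepsilon_n=O((r/R)^n)$ as $n\to\infty$.
\end{notation}

\subsection{Functions vanishing at equidistant nodes}

The following lemma contains all the work. Note that it assumes no bound on
the $2n$ coefficients with $-n\leq k<n$.

\begin{lemma}\label{lem:div}
Let $h$ be holomorphic on $A_R$ and vanish at the roots of $z^{2n}=-1$. If
\[
|a_k(h)|\leq MR^{-|k|}\quad\text{whenever $k\geq n$ or $k<-n$,}
\]
then $\norm h{A_r}\leq M\varepsilon_n$.
\end{lemma}

\begin{proof}
The roots are simple, so $h(z)=(z^n+z^{-n})\sum_{j\in\Z}b_jz^j$ with a
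Laurent series converging on $A_R$. In particular, $b_j\to0$ as
$|j|\to\infty$. Writing $a_k=a_k(h)$ and comparing coefficients, we have
$a_k=b_{k-n}+b_{k+n}$, so that, by telescoping,
\[
b_j=
\begin{cases}
a_{j+n}-a_{j+3n}+a_{j+5n}-\cdots&\text{if }j\geq0,\\
a_{j-n}-a_{j-3n}+a_{j-5n}-\cdots&\text{if }j<0.
\end{cases}
\]
The hypothesis applies to every term on the right, and hence
\[
|b_j|\leq MR^{-|j|}(R^{-n}+R^{-3n}+\cdots)=\frac{MR^{-|j|}}{R^n-R^{-n}}.
\]
For $z\in A_r$ we have $|z|^j+|z|^{-j}\leq r^j+r^{-j}$ for all $j$, and so
\[
|h(z)|\leq M\,\frac{r^n+r^{-n}}{R^n-R^{-n}}\sum_{j\in\Z}R^{-|j|}|z|^j
\leq M\varepsilon_n.\qedhere
\]
\end{proof}

\subsection{Equidistant interpolation on annular domains}

For $f$ defined on $\T$, let $Q_{2n}f$ be the linear combination of
$z^{-n},\ldots,z^{n-1}$ which agrees with $f$ at the roots of $z^{2n}=-1$.
In other words, $z^nQ_{2n}f$ is the unique polynomial of degree less than
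$2n$ agreeing with $z^nf$ at these $2n$ points.

\begin{cor}\label{cor:annulus}
If $f\in\Hinf{A_R}$, then
$\norm{f-Q_{2n}f}{A_r}\leq\varepsilon_n\norm f{A_R}$.
\end{cor}

\begin{proof}
The function $h=f-Q_{2n}f$ vanishes at the roots of $z^{2n}=-1$, and
$a_k(h)=a_k(f)$ for $k\geq n$ and for $k<-n$. Now use \eqref{eq:cauchy} and
Lemma~\ref{lem:div}.
\end{proof}

\subsection{Lagrange--Chebyshev interpolation on elliptic domains}

Fix a pair $\gamma=(\gamma_+,\gamma_-)$ of distinct complex numbers and put
\[
\alpha(x)=\frac{\gamma_+-\gamma_-}{2}\,x+\frac{\gamma_++\gamma_-}{2},
\qquad
\psi(z)=\alpha\left(\frac{z+z^{-1}}{2}\right).
\]
For $\rho>1$, the set $E_{\gamma,\rho}=\psi(A_\rho)$ is the interior of an
ellipse with foci $\gamma_\pm$. The map $\psi$ sends the roots of
$z^{2n}=-1$ to the $n$ Chebyshev nodes
\[
\alpha\left(\cos\frac{(2k+1)\pi}{2n}\right)\qquad(k=0,\ldots,n-1),
\]
and we write $P_{\gamma,n}f$ for the polynomial of degree less than $n$
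which agrees with $f$ at these nodes.

\begin{cor}\label{cor:ellipse}
If $f\in\Hinf{E_{\gamma,R}}$, then
$\norm{f-P_{\gamma,n}f}{E_{\gamma,r}}
\leq\varepsilon_n\norm f{E_{\gamma,R}}$.
\end{cor}

\begin{proof}
The function $h=(f-P_{\gamma,n}f)\circ\psi$ vanishes at the roots of
$z^{2n}=-1$. A polynomial of degree less than $n$ in $\psi(z)$ involves
only powers $z^k$ with $|k|<n$, so $a_k(h)=a_k(f\circ\psi)$ for
$|k|\geq n$. By \eqref{eq:cauchy}, Lemma~\ref{lem:div} applies with
$M=\norm f{E_{\gamma,R}}$, and the claim follows since
$\psi(A_r)=E_{\gamma,r}$.
\end{proof}

\begin{remark}
Summing the series for $c_{r,R}$ gives
\[
\varepsilon_n=\frac{\sinh(\log R)}{\cosh(\log R)-\cosh(\log r)}\,
\frac{\cosh(n\log r)}{\sinh(n\log R)},
\]
which is precisely the error bound of \cite[Lemmas~2.1, 2.6 and~2.9]{BS}.
\end{remark}

\section{Approximation of transfer operators}\label{sec:transfer}

\subsection{Transfer operators on elliptic domains}

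We shall work under the hypotheses of \cite[Definition~3.1]{BS}.

\begin{defn}\label{def:ellipse}
Let $\I$ be a finite or countable set. A \emph{holomorphic map-weight
system} consists of holomorphic maps
$\Phi_i\colon E_{\gamma,R}\to E_{\gamma,r}$ and weights
$W_i\in\Hinf{E_{\gamma,R}}$, indexed by $i\in\I$, such that
\[
S=\sup_{z\in E_{\gamma,R}}\sum_{i\in\I}|W_i(z)|<\infty.
\]
Its \emph{transfer operator} is $\tr f=\sum_{i\in\I}W_i\cdot f\circ\Phi_i$.
\end{defn}

We can now prove the main theorem of \cite{BS}, with explicit constants.

\begin{theorem}\label{thm:ellipse}
The transfer operator $\tr$ of a holomorphic map-weight system is compact
on $\Hinf{E_{\gamma,r}}$ and on $\Hinf{E_{\gamma,R}}$, and for every
$n\geq1$ we have
\begin{enumerate}[(i)]
\item
$\norm{\tr-P_{\gamma,n}\tr}{\Hinf{E_{\gamma,r}}\to\Hinf{E_{\gamma,r}}}
\leq S\varepsilon_n$;
\item
$\norm{\tr-\tr P_{\gamma,n}}{\Hinf{E_{\gamma,R}}\to\Hinf{E_{\gamma,R}}}
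\leq S\varepsilon_n$.
\end{enumerate}
In particular, both norms are $O((r/R)^n)$ as $n\to\infty$.
\end{theorem}

\begin{proof}
Let $f\in\Hinf{E_{\gamma,r}}$. The series for $\tr f$ converges absolutely
at each point of $E_{\gamma,R}$, and its partial sums are holomorphic and
bounded there by $S\norm f{E_{\gamma,r}}$. A pointwise limit of a uniformly
bounded sequence of holomorphic functions is holomorphic (Vitali's
theorem), so $\tr f\in\Hinf{E_{\gamma,R}}$ and
\begin{equation}\label{eq:lift}
\norm{\tr f}{E_{\gamma,R}}\leq S\norm f{E_{\gamma,r}}.
\end{equation}
In particular, $\tr$ is bounded on both spaces. For $f$ as above and
$g\in\Hinf{E_{\gamma,R}}$, Corollary~\ref{cor:ellipse} and \eqref{eq:lift}
give
\begin{align*}
\norm{\tr f-P_{\gamma,n}\tr f}{E_{\gamma,r}}
&\leq\varepsilon_n\norm{\tr f}{E_{\gamma,R}}
\leq S\varepsilon_n\norm f{E_{\gamma,r}},\\
\norm{\tr(g-P_{\gamma,n}g)}{E_{\gamma,R}}
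&\leq S\norm{g-P_{\gamma,n}g}{E_{\gamma,r}}
\leq S\varepsilon_n\norm g{E_{\gamma,R}},
\end{align*}
which are (i) and (ii). On each space, $\tr$ is therefore a norm limit of
bounded operators of finite rank, and so is compact.
\end{proof}

\subsection{Transfer operators on annular domains}

Let $\tau\colon\T\to\T$ be an analytic map with $\inf_\T|\tau'|>1$. We put
$\omega=1$ if $\tau$ preserves orientation and $\omega=-1$ otherwise.

\begin{defn}\label{def:circle}
Suppose that $\tau$ and $1/\tau$ are holomorphic on $A_R$, and that
\begin{equation}\label{eq:boundary}
|\tau(z)|>R\ \text{ for }|z|=r^{\omega},\qquad
|\tau(z)|<R^{-1}\ \text{ for }|z|=r^{-\omega}.
\end{equation}
The \emph{transfer operator} of $\tau$ with weight $w\in\Hinf{A_R}$ is
\[
(\tr_\T f)(z)=\sum_{\zeta\in\T:\,\tau(\zeta)=z}
\frac{w(\zeta)f(\zeta)}{|\tau'(\zeta)|}\qquad(z\in\T).
\]
\end{defn}

\begin{remark}\label{rem:hyp}
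Condition \eqref{eq:boundary} says that the quantities $\delta_\pm$ in
\cite[Lemma~3.6]{BS} are positive, which is what the proof of
\cite[Theorem~3.7]{BS} uses. There it is inferred from the inclusion
$\tau(A_r)\supset\cl{A_R}$, but we shall see in Section~\ref{sec:blaschke}
that this inclusion implies neither \eqref{eq:boundary} nor the theorem.
Every analytic expanding circle map satisfies \eqref{eq:boundary} for
suitable $r<R$ close to $1$, because the radial derivative of $\log|\tau|$
on $\T$ equals $\omega|\tau'|$.
\end{remark}

We only need a substitute for \eqref{eq:lift}.

\begin{lemma}\label{lem:circle}
There is a constant $S_\T$ such that, for every $f\in\Hinf{A_r}$, the
function $\tr_\T f$ extends holomorphically to $A_R$ and
$\norm{\tr_\T f}{A_R}\leq S_\T\norm f{A_r}$.
\end{lemma}

\begin{proof}
By compactness of the two circles, the inequalities \eqref{eq:boundary}
remain true with some $R'>R$ in place of $R$. The substitution
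$z=\tau(\zeta)$ in the integral defining the Fourier coefficients gives
\begin{equation}\label{eq:dual}
a_k(\tr_\T f)=a_0(wf\tau^{-k})\qquad(k\in\Z),
\end{equation}
where powers of $\tau$ are taken pointwise. The right-hand side is the mean
of $wf\tau^{-k}$ over any circle $|z|=s$ in $A_r$. Letting $s\to r^\omega$
if $k\geq0$, and $s\to r^{-\omega}$ if $k<0$, we obtain
\[
|a_k(\tr_\T f)|\leq(R')^{-|k|}\norm w{A_r}\norm f{A_r}.
\]
Hence $\sum_ka_k(\tr_\T f)z^k$ converges uniformly on $A_R$, and on $\T$ it
agrees with the continuous function $\tr_\T f$. Summing the bounds shows
that we may take $S_\T=c_{R,R'}\norm w{A_r}$.
\end{proof}

\begin{theorem}\label{thm:circle}
The operator $\tr_\T$ of Definition~\ref{def:circle} is compact on
$\Hinf{A_r}$ and on $\Hinf{A_R}$, and for every $n\geq1$ we have
\begin{enumerate}[(i)]
\item
$\norm{\tr_\T-Q_{2n}\tr_\T}{\Hinf{A_r}\to\Hinf{A_r}}
\leq S_\T\,\varepsilon_n$;
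\item
$\norm{\tr_\T-\tr_\T Q_{2n}}{\Hinf{A_R}\to\Hinf{A_R}}
\leq S_\T\,\varepsilon_n$.
\end{enumerate}
In particular, both norms are $O((r/R)^n)$ as $n\to\infty$.
\end{theorem}

\begin{proof}
Repeat the proof of Theorem~\ref{thm:ellipse}, with Lemma~\ref{lem:circle}
in place of \eqref{eq:lift} and Corollary~\ref{cor:annulus} in place of
Corollary~\ref{cor:ellipse}.
\end{proof}

\begin{remark}
The convergence of spectral data in \cite[Section~3.3]{BS} is deduced from
these two theorems by general perturbation theory, and that deduction is
unchanged.
\end{remark}

\section{Examples}\label{sec:examples}

\subsection{Optimality of the rate}

Consider the system with a single branch, a conformal map of $E_{\gamma,R}$
onto $E_{\gamma,r}$, and with weight $1$. Its transfer operator maps
$\Hinf{E_{\gamma,r}}$ isometrically onto $\Hinf{E_{\gamma,R}}$, so both
norms in Theorem~\ref{thm:ellipse} equal the best constant in
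Corollary~\ref{cor:ellipse}. Thus any proof of the theorem also proves the
interpolation estimate \eqref{eq:intro}.

Now let $f$ be the rescaled Chebyshev polynomial given by
$f(\psi(z))=z^n+z^{-n}$. Then $P_{\gamma,n}f=0$ and
$\norm f{E_{\gamma,\rho}}=\rho^n+\rho^{-n}$, so for this system both norms
are at least
\[
\frac{r^n+r^{-n}}{R^n+R^{-n}}\geq\left(\frac rR\right)^n.
\]

\subsection{The hypothesis on circle maps}\label{sec:blaschke}

We shall now justify Remark~\ref{rem:hyp}. Take
\[
\tau(z)=z\,\frac{4z-1}{4-z},\qquad w=1,\qquad r=2,\qquad R=\frac72.
\]
This Blaschke product satisfies $|\tau'(z)|=1+15/|4-z|^2>1$ on $\T$, and
$\tau$ and $1/\tau$ are holomorphic on $A_4$. For $1/4<|u|\leq1$, the
solutions of $\tau(z)=u$ are the roots of $4z^2+(u-1)z-4u$. They lie in the
closed unit disk and have product $-u$, so one of them lies in $A_2$. Since
$\tau(1/z)=1/\tau(z)$, it follows that
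\[
\tau(A_r)\supset A_4\supset\cl{A_R}.
\]
On the other hand, $\tau(-1/2)=1/3>1/R$, so \eqref{eq:boundary} fails.

The conclusion fails as well. Choose $b\in(-1/2,0)$ with $\tau(b)>1/R$, and
let $f(z)=z/(z-b)$, so that $f\in\Hinf{A_r}$. Equation \eqref{eq:dual},
which does not depend on \eqref{eq:boundary}, and Cauchy's formula give
$a_{-k}(\tr_\T f)=\tau(b)^k$ for $k\geq0$. If $\tr_\T-Q_{2n}\tr_\T$ had
norm $O((r/R)^n)$ on $\Hinf{A_r}$, then \eqref{eq:cauchy} with $\rho=r$
would yield
\[
\tau(b)^{n+1}=|a_{-n-1}(\tr_\T f-Q_{2n}\tr_\T f)|=O(R^{-n}),
\]
contradicting the choice of $b$.

\end{document}
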